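\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Minimal Euler characteristics via mod 2 cohomology]
{Minimal Euler characteristics for 3-manifold groups via mod 2 cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Wang computed the Hausmann--Weinberger invariant $\chi_4(\pi_1(M))$ of a compact 3-manifold $M$, under a restriction on the two-sided projective planes in $M$. We give a short proof of their theorem, based on the mod 2 intersection form. We then remove the restriction, which confirms their conjectured value of $\chi_4$ for every compact 3-manifold group.
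\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homology, cohomology and Betti numbers $\beta_i$ have $\Z_2$ coefficients unless other coefficients are indicated. For a group $G$ they are those of a $K(G,1)$. Manifolds are connected. Our 4-manifolds are topological, and the examples we build are smooth.

The invariant of Hausmann and Weinberger \cite{HW} assigns to a finitely presented group $G$ the integer
$$\chi_4(G)=\min\{\chi(X)\mid X \text{ a closed orientable 4-manifold},\ \pi_1(X)\cong G\}.$$
Kotschick \cite{Ko} computed it for the groups of closed orientable aspherical 3-manifolds. Hillman \cite{Hi} and Kirk and Livingston \cite{KL} treated all closed orientable 3-manifolds, as well as knot complements. The most general result we know of is due to Sun and Wang \cite{SW}.

To state it, write the prime decomposition of a compact 3-manifold $M$, orientable or not, as
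\begin{equation}\label{dec}
M=(\#_{i=1}^mM_i)\#(\#_{j=1}^n N_j)\#(\#_{l=1}^p Q_l)\#(\#_{e=1}^q S_e),
\end{equation}
with the prime factors sorted into four types:
\begin{enumerate}[(i)]
\item the $M_i$ are closed, have infinite fundamental group, and are not of type (iv);
\item the $N_j$ are closed and have finite fundamental group;
\item the $Q_l$ have non-empty boundary;
\item the $S_e$ are $S^2$-bundles over $S^1$ or copies of $RP^2\times S^1$, the only $RP^2$-bundle over $S^1$.
\end{enumerate}
Factors of types (i)--(iii) are irreducible, and those of type (ii) are orientable; see \cite{He}. Our first aim is a simple proof of the main theorem of \cite{SW}.

\begin{theorem}[{\cite[Theorem 1.2]{SW}}]\label{main}
Let $M$ be a compact 3-manifold decomposed as in (\ref{dec}), and let $\pi=\pi_1(M)$. If none of the $M_i$ and $Q_l$ contains a two-sided $RP^2$, then
\begin{equation}\label{formula}
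\chi_4(\pi)=2-2(p+q)+\chi(\partial M).
\end{equation}
This applies in particular if $M$ itself contains no two-sided $RP^2$.
\end{theorem}

Sun and Wang conjectured that the hypothesis is unnecessary \cite[Conjecture 1.1]{SW}. Our proof uses it in only one step, and a further argument removes it.

\begin{theorem}\label{all}
Formula (\ref{formula}) holds for every compact 3-manifold $M$.
\end{theorem}

The proof in \cite{SW} starts from a lower bound of Kotschick in terms of real Betti numbers. That bound falls short by $2$ for each non-orientable $M_i$. To make up the difference, Sun and Wang pass to a double cover of the 4-manifold, split its cohomology into eigenspaces, and apply the Lefschetz fixed-point theorem. They then compute the real Betti numbers of the groups of $M$ and of its orientation cover.

With $\Z_2$ coefficients there is no shortfall, since every closed 3-manifold has a mod 2 fundamental class. Sun and Wang use these coefficients when $\pi$ has no 2-torsion, so that $H^4(\pi;\Z_2)=0$ \cite[Theorem 1.4]{SW}. Our observation is that 2-torsion does no harm. The fundamental class of an oriented 4-manifold is integral, so mod 2 cup products need only vanish on $H_4(\pi;\Z)$. This group receives no contribution from any prime factor except $RP^2\times S^1$, and for that factor one class of square zero suffices. The double covers, the fixed-point theorem and the separate treatment of non-orientable manifolds all disappear.

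The underlying inequality, Proposition \ref{lower}, is a variant of known ones. The idea is Kotschick's \cite[Theorems 2.8 and 4.2]{Ko}. A version over any field is in Kreck, L\"uck and Teichner \cite[Lemma 1.5]{KLT}, and Kirk and Livingston \cite[Section 2]{KL} use isotropic subspaces for the pairing defined by a class in $H_4(G;\Z)$. The upper bound is \cite[Proposition 2.2]{SW}; we reprove it by the classical construction of a 4-manifold from a presentation.

\begin{remark}
(1) Let $M\ne RP^2\times S^1$ be closed and irreducible, and suppose it contains a two-sided $RP^2$. It is shown in \cite[Remark 1.5]{SW} that $\chi_4(\pi)\in\{0,1,2\}$, and the exact value is left open. By Theorem \ref{all} it is $2$.

(2) The conjecture in \cite{SW} also predicts the same value for Kotschick's invariant $p(\pi)$, the minimum of $\chi(X)-|\sigma(X)|$. The mod 2 form does not detect the signature, and we do not address that part of the conjecture.
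\end{remark}

The proof of Theorem \ref{main} occupies Sections \ref{sec2}, \ref{sec3} and \ref{sec41}. Section \ref{sec42} is needed only for Theorem \ref{all}.

\section{The upper bound and the homology of prime factors}\label{sec2}

For a prime factor $W$ in (\ref{dec}), put
$$d(W)=\begin{cases}
0 & \text{in types (i) and (ii)},\\
\chi(W)-1 & \text{in type (iii)},\\
-1 & \text{in type (iv)}.
\end{cases}$$
Since $\chi(\partial W)=2\chi(W)$, summing over the factors gives
\begin{equation}\label{sum}
2+2\sum_W d(W)=2-2(p+q)+\chi(\partial M).
\end{equation}

\begin{proposition}\label{upper}
For every compact 3-manifold $M$ we have $\chi_4(\pi)\le 2+2\sum_W d(W)$.
\end{proposition}

\begin{proof}
It suffices to find, for each $W$, a closed orientable 4-manifold $X_W$ with group $\pi_1(W)$ and $\chi(X_W)=2+2d(W)$, and then take the connected sum. In type (iv), use $S^3\times S^1$ or $RP^3\times S^1$.

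In the other types, remove an open ball from $W$ if it is closed. We now have a 3-manifold with non-empty boundary and Euler characteristic $1+d(W)$, and it is homotopy equivalent to a finite 2-complex. So $\pi_1(W)$ has a presentation with $g$ generators and $r$ relators, where $r-g=d(W)$. Surgery on $\#^g(S^3\times S^1)$ along $r$ disjoint circles representing the relators gives $X_W$, with $\chi(X_W)=2-2g+2r$.
\end{proof}

We use Epstein's projective plane theorem (\cite{Ep}, \cite[Theorem 4.12]{He}) in the following form.

\begin{theorem}\label{ppt}
If $W$ is an irreducible 3-manifold, then $\pi_2(W)$ is generated as a $\pi_1(W)$-module by the double coverings $S^2\to P$ of two-sided projective planes $P\subset\operatorname{int}W$.
\end{theorem}

\begin{proposition}\label{hom}
Let $W$ be a factor of type (i), (ii) or (iii) containing no two-sided $RP^2$, and let $G=\pi_1(W)$. Then
\begin{equation}\label{key}
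H_4(G;\Z)=0\quad\text{and}\quad \beta_2(G)=\beta_2(W).
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{ppt}, the universal cover $\widetilde W$ is 2-connected. In types (i) and (iii), $\widetilde W$ is not closed, so it has no homology above degree 2 and is contractible. Thus $W$ is a $K(G,1)$, and (\ref{key}) follows.

In type (ii), the Hurewicz theorem gives $\pi_3(W)\cong H_3(\widetilde W;\Z)\cong\Z$, generated by a map $S^3\to W$ of degree $|G|$. We obtain a $K(G,1)$ from $W$ by attaching one 4-cell along this map, and then cells of higher dimension. This leaves $H_2$ unchanged. The only 4-cell has boundary $|G|\cdot[W]\neq0$, so there are no non-zero integral 4-cycles.
\end{proof}

\section{A mod 2 obstruction}\label{sec3}

Call a subspace $V\subset H^2(G)$ \emph{null} if $\langle u\cup v,z\rangle=0\in\Z_2$ for all $u,v\in V$ and all \emph{integral} classes $z\in H_4(G;\Z)$.

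\begin{proposition}\label{lower}
Let $G=G_1*\dots*G_s$ be a free product of finitely presented groups, and let $V_k\subset H^2(G_k)$ be null subspaces. Then
$$\chi_4(G)\ge 2+2\sum_{k=1}^s\big(\dim V_k-\beta_1(G_k)\big).$$
\end{proposition}

\begin{proof}
The wedge $K$ of the spaces $K(G_k,1)$ is a $K(G,1)$. Its homology and cohomology in positive degrees are direct sums, and products of classes from different summands vanish. Hence $V=\bigoplus_k V_k\subset H^2(K)$ is null.

Let $X$ be a closed oriented 4-manifold with $\pi_1(X)\cong G$, and let $f:X\to K$ induce this isomorphism. Up to homotopy, $K$ is obtained from $X$ by attaching cells of dimension at least 3, so $f^*$ is injective on $H^2$. For $u,v\in V$ we have
$$\langle f^*u\cup f^*v,[X]\rangle=\langle u\cup v,f_*[X]\rangle=0,$$
because $f_*[X]$ is integral. So $f^*V$ lies in its own orthogonal complement for the mod 2 intersection form. This form is non-degenerate, whence $\beta_2(X)\ge2\dim V$. By Poincar\'e duality,
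$$\chi(X)=2-2\beta_1(X)+\beta_2(X)\ge 2-2\sum_k\beta_1(G_k)+2\sum_k\dim V_k.\qedhere$$
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main}}\label{sec41}

The group $\pi$ is the free product of the groups of the prime factors. By (\ref{sum}) and Propositions \ref{upper} and \ref{lower}, it is enough to find, for each factor $W$ with group $G$, a null subspace $V\subset H^2(G)$ such that
$$\dim V-\beta_1(G)=d(W).$$

Suppose $W$ is of type (i), (ii) or (iii). It contains no two-sided $RP^2$, by hypothesis in types (i) and (iii) and by orientability in type (ii). So (\ref{key}) holds. Hence the whole space $V=H^2(G)$ is null, and
$$\dim V-\beta_1(G)=\beta_2(W)-\beta_1(W)=\chi(W)-1+\beta_3(W).$$
If $W$ is closed, then $\chi(W)=0$ and $\beta_3(W)=1$. Otherwise $\beta_3(W)=0$. In both cases the right side is $d(W)$.

If $W$ is an $S^2$-bundle, then $G=\Z$, and we take $V=0$.

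If $W=RP^2\times S^1$, then $H^*(G)=H^*(RP^\infty\times S^1)=\Z_2[a,t]/(t^2)$, with $a$ and $t$ of degree 1. Since $(at)^2=0$, the line $V$ spanned by $at$ is null, and $\dim V-\beta_1(G)=1-2=-1$. \qed

\subsection{Proof of Theorem \ref{all}}\label{sec42}

The hypothesis of Theorem \ref{main} was used only to obtain (\ref{key}). Theorem \ref{all} therefore follows from the next proposition.

\begin{proposition}\label{planes}
The equalities (\ref{key}) also hold if $W$ is a factor of type (i) or (iii) that contains a two-sided $RP^2$.
\end{proposition}

We cut $W$ along a maximal system of projective planes, a classical device (see \cite{HN}) that also appears in \cite[Proposition 2.5]{SW}. We need two known facts about a compact irreducible 3-manifold $C$.

\begin{enumerate}[(A)]
\item Call a family of disjoint two-sided projective planes in $\operatorname{int}C$ \emph{reduced} if cutting $C$ along it produces no piece homeomorphic to $RP^2\times I$. The size of a reduced family is bounded. This is Kneser--Haken finiteness; see \cite[Chapter 13]{He} and \cite{HN}.

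\item If $C$ is non-orientable and $\pi_1(C)$ is finite, then $C\cong RP^2\times I$. Indeed, by Epstein (\cite{Ep}, \cite[Chapter 9]{He}), $\pi_1(C)=\Z_2$ and $\partial C$ consists of two projective planes. The double cover is $S^2\times I$ by Perelman's solution of the Poincar\'e conjecture \cite{MT}, and the covering involution is standard by Livesay's theorem \cite{Li,Ru}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{planes}]
If $W=RP^2\times I$, then $RP^\infty$ is a $K(G,1)$ and (\ref{key}) is clear. Otherwise the empty family is reduced, and by (A) there is a maximal reduced family $\mathcal F$. Let $\mathcal P$ consist of $\mathcal F$ together with the projective plane components of $\partial W$. Form a space $K$ by gluing to each $P\in\mathcal P$ a copy of $RP^\infty$ along its 2-skeleton. Only cells of dimension at least 3 are added, so $\pi_1(K)=G$.

The new 3-cells are attached by the double coverings $S^2\to P$, which are zero in homology. Hence $\beta_2(K)=\beta_2(W)$. Moreover $H_4(K;\Z)$ injects into
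$$H_4(K,W;\Z)=\bigoplus_{P\in\mathcal P}H_4(RP^\infty,RP^2;\Z),$$
which vanishes because the 4-cell of $RP^\infty$ has boundary twice the 3-cell. It remains to show that $K$ is aspherical.

Let $C$ be a piece of $W$ cut along $\mathcal F$. It is irreducible, since $W$ is irreducible and a ball contains no two-sided $RP^2$. Let $P'$ be any two-sided projective plane in $\operatorname{int}C$. By maximality, cutting further along $P'$ creates a piece $RP^2\times I$. Its two ends cannot both be copies of $P'$, as $W$ is not an $RP^2$-bundle over $S^1$. Thus
\begin{equation}\label{parallel}
\text{every such $P'$ is parallel to a component of $\partial C$.}
\end{equation}
The boundary $\partial C$ contains a projective plane: this is clear if $\mathcal F\neq\emptyset$, and follows from (\ref{parallel}) if $\mathcal F=\emptyset$. So $C$ is non-orientable, and $\pi_1(C)$ is infinite by (B).

Each projective plane in $\partial C$ is $\pi_1$-injective in $C$, because its essential loop reverses the orientation of $C$. So these planes lift to spheres in the boundary of the universal cover $\widetilde C$. By Theorem \ref{ppt} and (\ref{parallel}), these spheres generate $H_2(\widetilde C;\Z)\cong\pi_2(C)$. Capping them with balls gives a non-compact simply connected 3-manifold $C'$ with $H_2(C';\Z)=0$. Hence $C'$ is contractible.

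Let $\widehat C$ be $C$ with a copy of $RP^\infty$ glued to each projective plane in $\partial C$. Its universal cover is $\widetilde C$ with a copy of $S^\infty$ glued to each of the spheres above. As $S^\infty$ is contractible, this cover is homotopy equivalent to $C'$, and so $\widehat C$ is aspherical. Finally, $K$ is assembled from the spaces $\widehat C$ by gluing along $\pi_1$-injective copies of the aspherical space $RP^\infty$. Such a graph of spaces is aspherical \cite[Theorem 1B.11]{Ha}.
\end{proof}

\end{document}
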